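\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\bR{\mathbb{R}}
\def\bN{\mathbb{N}}
\def\cN{\mathcal{N}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\fH{\mathfrak{H}}
\def\fK{\mathfrak{K}}
\def\fa{\mathfrak{a}}
\def\ph{\varphi}
\def\Vext{V_{\mathrm{ext}}}
\def\eGP{e_{\mathrm{GP}}}
\def\epsGP{\varepsilon_{\mathrm{GP}}}
\def\HS{\mathrm{HS}}
\def\op{\mathrm{op}}
\def\Re{\operatorname{Re}}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Exponential Control of Excitations for Trapped BEC in the Gross-Pitaevskii Regime}
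\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Behrmann, Brennecke and Rademacher showed that, in low energy states of a trapped Bose gas in the Gross-Pitaevskii regime, the number of excitations has an exponential moment bounded uniformly in the particle number. We give a short proof of their theorem. It starts from the same coercivity estimate, but it needs no Bogoliubov transformation and no commutator expansion. The admissible exponent turns out to be independent of the energy window.
\end{abstract}

\section{Introduction and Main Result}\label{sec:intro}

\subsection{Introduction}

When a dilute gas of bosons is cooled in a trap, almost all of its particles settle in one orbital, the Bose-Einstein condensate. In the Gross-Pitaevskii regime, the probability of finding many particles outside of this orbital is exponentially small, uniformly in the size of the system. This is a theorem of Behrmann, Brennecke and Rademacher \cite{BBR}, and our aim is to prove it in a simpler way.

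We work on the symmetric space $\fH_N=L^2_s(\bR^{3N})$, $N\geq2$, with the Hamiltonian
\begin{equation}\label{def:ham}
H_N=\sum_{j=1}^N\big(-\Delta_{x_j}+\Vext(x_j)\big)+\sum_{1\leq i<j\leq N}V_N(x_i-x_j),\qquad V_N=N^2V(N\cdot).
\end{equation}
Let $f$ solve $(-2\Delta+V)f=0$ with $f\to1$ at infinity, and let $\fa=(8\pi)^{-1}\int Vf$ be the scattering length of $V$. We write $\ph$ for the positive minimizer and $\eGP$ for the minimum of the Gross-Pitaevskii functional
\begin{equation}\label{def:EGP}
\mathcal{E}_{\mathrm{GP}}(u)=\int dx\,\big(|\nabla u|^2+\Vext|u|^2+4\pi\fa|u|^4\big),\qquad\|u\|=1.
\end{equation}
The excitations of the condensate $\ph$ are counted by
\[
\cN=\sum_{i=1}^NQ_i,\qquad Q=1-|\ph\rangle\langle\ph|.
\]

The ground state energy $E_N$ of $H_N$ satisfies $E_N/N\to\eGP$ by \cite{LSY}, and the ground state expectation of $\cN$ is $o(N)$ by \cite{LS}. The optimal bound $O(1)$ was obtained in \cite{NNRT} for small $\fa$ and in \cite{BSS1} in general. Higher moments of fixed order were controlled in \cite{BBCS} on the torus and in \cite{BSS2} in a trap. Exponential bounds are known for mean field systems (see \cite{MP}), for low-lying eigenfunctions in the Gross-Pitaevskii regime on the torus \cite{NR}, and for low energy spectral subspaces of \eqref{def:ham} \cite{BBR}. For recent moment bounds in the time dependent setting, see \cite{GRD,CZW}.

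\subsection{Main Result}

Our hypotheses are those of \cite{BBR}.

\begin{assumption}\label{ass:V}
\leavevmode
\begin{enumerate}
\item[(i)] The interaction $V\in L^3(\bR^3)$ is non-negative and radial, and has compact support.
\item[(ii)] The trap $\Vext\in C^1(\bR^3;\bR)$ tends to $+\infty$ at infinity, and its gradient grows at most exponentially. For some $C>0$ and all $x,y\in\bR^3$,
\[
\Vext(x+y)\leq C(\Vext(x)+C)(\Vext(y)+C).
\]
\end{enumerate}
\end{assumption}

We use one many-body result from the literature, which is also the starting point of \cite{BBR}. By \cite[Theorem 1.1]{BSS1}, under Assumption \ref{ass:V} there is a constant $C>0$, independent of $N$, such that\footnote{We quote the hypotheses of \cite{BSS1} as they are given in \cite{BBR}. An arXiv version of \cite{BSS1} lists stronger regularity conditions on $\Vext$. Our argument uses Assumption \ref{ass:V}(ii) only through \eqref{eq:coerc}, Theorem \ref{thm:gp} and the fact that $\Vext$ is continuous and bounded below.}
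\begin{equation}\label{eq:coerc}
H_N\geq N\eGP+C^{-1}\cN-C.
\end{equation}
This inequality controls the first moment of $\cN$. The task is to pass from there to an exponential moment.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:V} there are constants $C,\kappa_0>0$, depending only on $V$ and $\Vext$, with the following property. If $N\geq2$, $\zeta\geq0$, and $\psi_N={\bf1}_{(-\infty,E_N+\zeta]}(H_N)\psi_N$ has norm one, then
\begin{equation}\label{eq:moments}
\|\cN^k\psi_N\|\leq C^k(k+\zeta)^k\qquad\text{for all integers }k\geq1,
\end{equation}
and
\begin{equation}\label{eq:exp}
\langle\psi_N,e^{\kappa\cN}\psi_N\rangle\leq4e^{\zeta}\qquad\text{for all }0<\kappa\leq\kappa_0.
\end{equation}
\end{theorem}

For fixed $\zeta$, the bound \eqref{eq:exp} is \cite[Theorem 1.2]{BBR}.

\begin{remark}[Method of proof]
The proofs in \cite{NR,BBR} map $H_N$ to a truncated Fock space and conjugate it with a generalized Bogoliubov transformation. The action of this transformation is given by the nested commutator series of \cite{BS}. Its remainders, and their single and double commutators with $e^{\kappa\cN}$, then have to be estimated in each part of the Hamiltonian.

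We leave $H_N$ as it is and write it as a sum of two squares, up to an error of size $\cN+1$. To bound the $k$-th moment, we test $H_N\psi_N$ against $M^{2k}\psi_N$, where
\[
M=n+\cN+S
\]
and $n$ is a large multiple of $k$. The operator $S$ creates a pair of excitations at distance at most of order $1/n$. Two features make this work. First, $M$ is not self-adjoint: it contains $S$ but not $S^*$. As a result, the only two commutators that we need are explicit. Second, the range of $S$ shrinks with the order of the moment. This makes $S$ smaller than $n+\cN$ by a factor $1/n$, so that $M^k$ is comparable to $(n+\cN)^k$ uniformly in $k$.
\end{remark}

\begin{remark}[Earlier ideas]
Completing the square in the interaction comes from \cite{BFS,NNRT}. Writing the whole Hamiltonian in terms of dressed annihilation operators is the method of Brooks \cite{Br}, developed further in \cite{BBCO,BK}. Proposition \ref{prop:key}(i) below is a version of it. The closest relative of $M$ is the self-adjoint renormalized number operator of Brennecke and Kroschinsky \cite{BK}, which has the form $\cN+S+S^*$ with a fixed cutoff and is used there for first moments. Non-Hermitian pair creation goes back to Wu \cite{Wu}; see also \cite{GMS}. Taking a supremum over the spectral subspace is a device of \cite{BBCS,BBR}, and conjugation with slowly varying weights is in the spirit of \cite{CT}. The route through factorial moment bounds was suggested in \cite{NR} and, as reported in \cite{BBR}, carried out in Behrmann's master thesis by refining the analysis of \cite{BSS2}. To our knowledge, the use of powers of a non-self-adjoint weight with a moment dependent cutoff is new.
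\end{remark}

\begin{remark}[Tail bound]
By \eqref{eq:exp}, the probability of finding at least $m$ excitations in $\psi_N$ is at most $4e^{\zeta-\kappa_0m}$. Here $\zeta$ may depend on $N$.
\end{remark}

\subsection{Structure of the paper}

Section \ref{sec:band} contains an elementary lemma on weights. In Section \ref{sec:proof} we state the key proposition and deduce Theorem \ref{thm:main} from it. The proposition is proved in Section \ref{sec:analysis}. Appendix \ref{app} lists the standard facts about $\ph$ and $f$ that we use. Unless stated otherwise, constants $C$ depend only on $V$ and $\Vext$; in particular, they are independent of $N$, $n$, $k$ and $\zeta$.

\section{Weighted Bounds for Banded Operators}\label{sec:band}

In this section, each Hilbert space carries a bounded self-adjoint operator $\cN$ with spectrum in $\bN_0$ and spectral projections $P_m={\bf1}_{\{m\}}(\cN)$. We call an operator $X$ between such spaces \emph{banded} if $P_{m'}XP_m=0$ whenever $|m-m'|>2$. For an integer $n\geq1$ we set
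\[
A=n+\cN.
\]

\begin{lemma}\label{lm:band}
Let $X$ be bounded and banded.
\begin{enumerate}
\item[(a)] For real $s$ with $|s|\leq n$, we have $\|A^sXA^{-s}-X\|\leq C\frac{|s|}{n}\|X\|$ with a universal constant $C$.
\item[(b)] Let $G=(1+X)A$ with $\|X\|\leq C_0/n$. For integers $1\leq k\leq n$,
\[
\|G^kA^{-k}-1\|+\|A^{-k}G^{2k}A^{-k}-1\|\leq C\frac kn,
\]
where $C$ depends only on $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=\sum_{|j|\leq2}X_j$ with $X_j=\sum_mP_{m+j}XP_m$, so that $\|X_j\|\leq\|X\|$. Conjugation with $A^s$ multiplies the block $P_{m+j}XP_m$ by $\big(\frac{n+m+j}{n+m}\big)^s$. Since $m,m+j\geq0$, this number lies between $e^{-2|s|/n}$ and $e^{2|s|/n}$, which proves (a).

For (b), set $X^{(s)}=A^sXA^{-s}$. For $1\leq j\leq2k$ we have
\[
A^{k-j}G^jA^{-k}=\big(1+X^{(k-j)}\big)\cdots\big(1+X^{(k-2)}\big)\big(1+X^{(k-1)}\big).
\]
By (a), each $X^{(s)}$ that occurs has norm at most $C/n$. The product therefore differs from $1$ by at most $(1+C/n)^{2k}-1\leq C'k/n$. Now take $j=k$ and $j=2k$.
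\end{proof}

For mean field bosons, the terms of the Hamiltonian that change $\cN$ are banded and of size $\cN+1$, and one can use $A^k$ itself as a weight. For \eqref{def:ham} these terms are of size $N$. Part (b) allows us to correct the weight without changing its size.

\section{Renormalized Weight and Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $a_x^*,a_x$ be the usual fields on the bosonic Fock space, and put
\[
a_0=a(\ph),\qquad b_x=a_x-\ph(x)a_0,\qquad b^*(u)=a^*(Qu).
\]
Then $\cN=\int dx\,b_x^*b_x$, and $a_0$ commutes with $b_x$, $b_x^*$ and $\cN$. All operators are applied to vectors with at most $N$ particles, on which $\|a_0\|\leq\sqrt N$. For a kernel $\nu$ we write $\nu_x=\nu(x,\cdot)$.

The Gross-Pitaevskii equation reads $h\ph=0$, where
\[
h=-\Delta+\Vext+8\pi\fa\ph^2-\epsGP,\qquad\epsGP=\eGP+4\pi\fa\|\ph\|_4^4.
\]
Hence $h=L^*L$ as quadratic forms, with $Lu=\ph\nabla(u/\ph)$; see Appendix \ref{app}. Note that $LQ=L$. For a scalar or vector valued function $v$ on $\bR^3$ we define the kernel
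\[
\eta_v(x,y)=v(x-y)\ph(x)\ph(y),\qquad\text{so that}\qquad L_x\eta_v=\eta_{\nabla v}.
\]

Let $\omega=1-f(N\cdot)$. The two squares are built from
\begin{equation}\label{def:D}
\begin{split}
D_1(x)&=L_xa_x+b^*(\eta_{\nabla\omega,x})\,a_0^2,\\
D_2(x,y)&=\sqrt{V_N(x-y)/2}\;\big(a_xa_y-\eta_{1-\omega}(x,y)\,a_0^2\big).
\end{split}
\end{equation}
We regard $D_1$ and $D_2$ as maps from the form domain $\cQ_N$ of $H_N$ into
\[
\fK_1=L^2(\bR^3;\mathbb{C}^3\otimes\fH_{N-1})\qquad\text{and}\qquad\fK_2=L^2(\bR^6;\fH_{N-2}),
\]
respectively. Operators on Fock space that preserve the particle number, such as $\cN$, act on $\fK_1$ and $\fK_2$ pointwise in $x$ and $y$.

To define the weight, let $n\geq1$ be an integer and keep only the peak of $\omega$:
\[
\omega_n=(\omega-n/N)_+,\qquad\sigma=(Q\otimes Q)\,\eta_{\omega_n}.
\]
With $A=n+\cN$ as before, we set
\begin{equation}\label{def:M}
S=\int dxdy\,\sigma(x,y)\,b_x^*b_y^*a_0^2,\qquad M=A+S.
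\end{equation}
The operator $S$ preserves the particle number and raises $\cN$ by two. For fixed $N$ and $n$, the operators $A$, $S$ and $M$ are bounded. They leave $\cQ_N$ invariant, because $S=\sum_{i\neq j}|\sigma\rangle\langle\ph\otimes\ph|_{ij}$ and because $\ph$ and $\sigma$ have finite kinetic and trap energy.

\begin{prop}\label{prop:key}
The following statements hold for all $N\geq2$ and $n\geq1$.
\begin{enumerate}
\item[(i)] As quadratic forms on $\cQ_N$,
\[
\cH:=H_N-N\eGP=D_1^*D_1+D_2^*D_2+R_0,
\]
where $R_0$ is self-adjoint and banded, and $\|R_0(\cN+1)^{-1}\|\leq C$.
\item[(ii)] For every $\xi$ with at most $N$ particles,
\[
\|S\xi\|\leq\frac Cn\,\|(\cN+1)^{1/2}A^{1/2}\xi\|.
\]
\item[(iii)] For $j=1,2$ we have, on $\cQ_N$,
\[
D_jM=(M+j)D_j+R_j,
\]
where $R_j:\fH_N\to\fK_j$ is banded and $\|R_jA^{-1/2}\|\leq C$.
\end{enumerate}
\end{prop}

We prove Proposition \ref{prop:key} in Section \ref{sec:analysis}. Since $\cN+1\leq A\leq n(\cN+1)$, part (ii) gives
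\begin{equation}\label{eq:S}
\|SA^{-1}\|\leq C/n,\qquad\|S(\cN+1)^{-1}\|\leq C/\sqrt n.
\end{equation}
Part (i) and Lemma \ref{lm:band}(a), applied with $n=1$ and $s=-1/2$, give $\pm R_0\leq C(\cN+1)$.

The proposition also yields the upper bound on $E_N$ that matches \eqref{eq:coerc}. This bound is known (see \cite{NNRT}); we include the short argument.

\begin{lemma}\label{lm:energy}
We have $|E_N-N\eGP|\leq C$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eq:coerc}. By \eqref{eq:S}, we can fix $n$, independently of $N$, such that $\|S(\cN+1)^{-1}\|\leq1/2$. Then
\begin{equation}\label{eq:inv}
\|(\cN+1)v\|\leq2\|(\cN+S+j)v\|,\qquad j=1,2,
\end{equation}
for $v$ in $\fH_N$, $\fK_1$ or $\fK_2$. The vector $\xi=e^{-S/2}\ph^{\otimes N}$ is a finite sum, and it is a non-zero element of $\cQ_N$. From $[\cN,S]=2S$ we get $(\cN+S)\xi=0$. Thus \eqref{eq:inv} with $j=1$ gives $\|(\cN+1)\xi\|\leq2\|\xi\|$. By Proposition \ref{prop:key}(iii), $(\cN+S+j)D_j\xi=-R_j\xi$, so \eqref{eq:inv} also gives $\|D_j\xi\|\leq2\|R_j\xi\|\leq C\|\xi\|$. Part (i) now shows that $\langle\xi,\cH\xi\rangle\leq C\|\xi\|^2$.
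\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Matrix form of Proposition \ref{prop:key}.} Define
\[
J:\cQ_N\to\fK_1\oplus\fK_2\oplus\fH_N,\qquad J\psi=(D_1\psi,\,D_2\psi,\,A^{1/2}\psi).
\]
Parts (i) and (iii) say that $\cH=J^*BJ$ and $JM=GJ$, where
\[
B=\begin{pmatrix}1&0&0\\0&1&0\\0&0&A^{-1/2}R_0A^{-1/2}\end{pmatrix},\qquad
G=\begin{pmatrix}M+1&0&R_1A^{-1/2}\\0&M+2&R_2A^{-1/2}\\0&0&A^{1/2}MA^{-1/2}\end{pmatrix}.
\]
The operator $B$ is banded and $\|B\|\leq C$. By \eqref{eq:S}, Lemma \ref{lm:band}(a) and $\|A^{-1}\|\leq1/n$, both $M$ and $G$ have the form $(1+X)A$ with $X$ banded and $\|X\|\leq C/n$. Lemma \ref{lm:band}(b) therefore applies to both. Moreover, \eqref{eq:coerc} gives
\begin{equation}\label{eq:J}
J^*J=\cH-R_0+A\leq\cH+C(\cN+n)\leq C_1\cH+Cn
\end{equation}
for some constant $C_1>0$.

\medskip\noindent
\emph{Step 2: A weighted estimate.} Let $1\leq k\leq n$, let $\psi$ be in the domain of $H_N$, and set $u=A^kJ\psi$. By Lemma \ref{lm:band},
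\[
JM^k\psi=G^kA^{-k}u=u+O(k/n)\|u\|,
\]
and
\begin{align*}
\langle M^k\psi,\cH M^k\psi\rangle&=\langle G^kA^{-k}u,\,B\,G^kA^{-k}u\rangle=\langle u,Bu\rangle+O(k/n)\|u\|^2,\\
\langle M^{2k}\psi,\cH\psi\rangle&=\langle A^{-k}G^{2k}A^{-k}u,\,A^kBA^{-k}u\rangle=\langle u,Bu\rangle+O(k/n)\|u\|^2.
\end{align*}
We evaluate \eqref{eq:J} in the vector $M^k\psi$ and insert these three relations. This gives
\[
\|u\|^2\leq C\,|\langle M^{2k}\psi,\cH\psi\rangle|+Cn\|M^k\psi\|^2+C\frac kn\|u\|^2.
\]
Now choose $n=\Lambda k$, with a fixed integer $\Lambda$ so large that the last term is at most $\frac12\|u\|^2$. The third component of $u$ is $A^{k+1/2}\psi$. By Lemma \ref{lm:band}(b), both $\|M^k\psi\|$ and $\|A^{-k}M^{2k}\psi\|$ are at most $C\|A^k\psi\|$. We conclude that
\begin{equation}\label{eq:weighted}
\|A^{k+1/2}\psi\|^2\leq C\,\|A^k\psi\|\,\big(\|A^k\cH\psi\|+k\|A^k\psi\|\big).
\end{equation}

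\medskip\noindent
\emph{Step 3: Conclusion.} Let $\cS_\zeta$ be the range of ${\bf1}_{(-\infty,E_N+\zeta]}(H_N)$, and let
\[
\mu=\sup\big\{\|A^k\psi\|:\psi\in\cS_\zeta,\ \|\psi\|=1\big\}<\infty.
\]
The operator $\cH$ maps $\cS_\zeta$ into itself, with norm at most $C+\zeta$ by Lemma \ref{lm:energy}. Hence $\|A^k\cH\psi\|\leq(C+\zeta)\mu$ for normalized $\psi\in\cS_\zeta$. For such $\psi$, Jensen's inequality and \eqref{eq:weighted} give
\[
\|A^k\psi\|^{2+1/k}\leq\|A^{k+1/2}\psi\|^2\leq C_2(k+\zeta)\,\mu^2.
\]
Taking the supremum, we find $\mu\leq C_2^k(k+\zeta)^k$. Since $\cN\leq A$, this proves \eqref{eq:moments}.

Finally, $e^t\leq2\cosh t$ and $(k+\zeta)^{2k}/(2k)!\leq e^{k+\zeta}$. For $0<\kappa\leq\kappa_0:=1/(3C_2)$ we obtain
\[
\langle\psi_N,e^{\kappa\cN}\psi_N\rangle\leq2\sum_{k\geq0}\frac{\kappa^{2k}}{(2k)!}\|\cN^k\psi_N\|^2\leq2e^\zeta\sum_{k\geq0}\big(eC_2^2\kappa^2\big)^k\leq4e^\zeta.\qedhere
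\]
\end{proof}

\section{Analysis of $H_N$ and $M$}\label{sec:analysis}

After some preliminary bounds, we prove the three parts of Proposition \ref{prop:key} in turn. We set
\[
g=V_N(1-\omega)=-2\Delta\omega,
\]
and we use the properties \eqref{eq:g}--\eqref{eq:parts} of $g$ and $\omega$ from Appendix \ref{app}.

\subsection{Preliminary bounds}

Let $\nu$ be a real Hilbert-Schmidt kernel. The canonical commutation relations give
\begin{equation}\label{eq:one}
\int dx\,b(\nu_x)b^*(\nu_x)=\|\nu Q\|_\HS^2+d\Gamma(Q\nu^*\nu Q)\leq\|\nu\|_\HS^2+\|\nu\|_\op^2\,\cN.
\end{equation}
For vector valued kernels we sum over the components. If $\cN\xi=m\xi$, we test against a vector $\xi'$ with $\cN\xi'=(m+2)\xi'$ and apply Cauchy-Schwarz to $\int dx\,\langle b_x\xi',b^*(\nu_x)\xi\rangle$. This gives
\begin{equation}\label{eq:pair}
\Big\|\int dxdy\,\nu(x,y)\,b_x^*b_y^*\,\xi\Big\|^2\leq(m+2)\big(\|\nu\|_\HS^2+m\|\nu\|_\op^2\big)\|\xi\|^2.
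\end{equation}

Since $\ph\in L^2\cap L^\infty$, the kernels $\eta_v$ satisfy
\begin{equation}\label{eq:eta}
\|\eta_v\|_\HS\leq C\|v\|_2,\qquad\|\eta_v\|_\op\leq C\min\big(\|v\|_1,\|v\|_\infty\big).
\end{equation}
Splitting $v$ at $|z|=1$ and using $|\nabla\omega(z)|\leq\fa/(N|z|^2)$, we deduce that
\begin{equation}\label{eq:etaop}
\|\eta_v\|_\op\leq C/N\qquad\text{whenever }|v|\leq|\nabla\omega|.
\end{equation}

\subsection{Completing the square: proof of (i)}

For forms on $\cQ_N$ we write $X\simeq Y$ if $X-Y$ is given by a banded operator with $\|(X-Y)(\cN+1)^{-1}\|\leq C$. By Lemma \ref{lm:band}(a) with $n=1$, this relation is preserved under taking adjoints. We write $\Re X=(X+X^*)/2$, we denote by $\cV_N$ the interaction term in \eqref{def:ham}, and we set
\[
\rho(z)=\int dx\,\ph(x)^2\ph(x-z)^2.
\]

\medskip\noindent
\emph{The first square.} From $L_xa_x=L_xb_x$, $\eta_{\nabla\omega}=L_x\eta_\omega$ and $L^*L=h$ we get
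\[
D_1^*D_1=d\Gamma(h)+2\Re\int dxdy\,(h_x\eta_\omega)(x,y)\,b_x^*b_y^*a_0^2+a_0^{*2}\int dx\,b(\eta_{\nabla\omega,x})\,b^*(\eta_{\nabla\omega,x})\,a_0^2.
\]
We have $\|\eta_{\nabla\omega}Q\|_\HS^2=\int|\nabla\omega|^2\rho-\|\eta_{\nabla\omega}\ph\|^2$. By \eqref{eq:one} and \eqref{eq:etaop}, the last term above is therefore $\simeq\big(\int|\nabla\omega|^2\rho\big)a_0^{*2}a_0^2$.

In the middle term, $h\ph=0$ gives
\[
(h_x\eta_\omega)(x,y)=\tfrac12\eta_g(x,y)-2\nabla\omega(x-y)\cdot\nabla\ph(x)\,\ph(y),
\]
which is square integrable. Only the symmetric part of this kernel contributes. Since $\nabla\omega$ is odd, that part is $\frac12\eta_g+r$, where
\[
r(x,y)=\nabla\omega(x-y)\cdot\big(\ph(x)\nabla\ph(y)-\ph(y)\nabla\ph(x)\big).
\]
Because $\ph\in H^2$ and $\ph,\nabla\ph\in L^\infty$,
\[
\int dx\,\big|\ph(x)\nabla\ph(x-z)-\ph(x-z)\nabla\ph(x)\big|^2\leq C\min(|z|^2,1).
\]
So $\|r\|_\HS\leq C/N$ by \eqref{eq:second}, and \eqref{eq:pair} shows that $\int r\,b_x^*b_y^*a_0^2\simeq0$. Altogether,
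\begin{equation}\label{eq:D1}
D_1^*D_1\simeq d\Gamma(h)+\Re\int dxdy\,\eta_g(x,y)\,b_x^*b_y^*a_0^2+\Big(\int|\nabla\omega|^2\rho\Big)a_0^{*2}a_0^2.
\end{equation}

\medskip\noindent
\emph{The second square.} We expand the square and substitute $a_x=b_x+\ph(x)a_0$ in the cross term. This gives the identity
\begin{equation}\label{eq:D2}
\begin{split}
D_2^*D_2={}&\cV_N-\Re\int dxdy\,\eta_g(x,y)\,b_x^*b_y^*a_0^2-2\Re\,b^*\big((g*\ph^2)\ph\big)\,a_0^*a_0^2\\
&-\frac12\Big(\int g(1+\omega)\rho\Big)a_0^{*2}a_0^2.
\end{split}
\end{equation}

\medskip\noindent
\emph{The sum.} The pair creation terms in \eqref{eq:D1} and \eqref{eq:D2} cancel. In the remaining coefficients we replace $\rho$ by $\rho(0)=\|\ph\|_4^4$. Since
\[
0\leq\rho(0)-\rho(z)=\tfrac12\|\ph^2-\ph^2(\cdot-z)\|^2\leq C\min(|z|^2,1),
\]
the error is $O(N^{-2})$ by \eqref{eq:second}. Using $\int|\nabla\omega|^2=\frac12\int g\omega$ and $\int g=8\pi\fa/N$, we find
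\[
\int\Big(|\nabla\omega|^2-\frac12g(1+\omega)\Big)\rho=-\frac{4\pi\fa}{N}\|\ph\|_4^4+O(N^{-2}).
\]
On $\fH_N$ we have $a_0^{*2}a_0^2=(N-\cN)(N-\cN-1)$. Hence the multiples of $a_0^{*2}a_0^2$ add up to an operator $\simeq-4\pi\fa N\|\ph\|_4^4$.

For the linear term, note that $\ph^2$ is Lipschitz. So \eqref{eq:g} gives $\|Ng*\ph^2-8\pi\fa\ph^2\|_\infty\leq C/N$. Since $a_0^*a_0^2=(N-\cN-1)a_0$ on $\fH_N$ and $\cN\leq N$, it follows that
\[
b^*\big((g*\ph^2)\ph\big)\,a_0^*a_0^2\simeq b^*\big((Ng*\ph^2)\ph\big)\,a_0\simeq8\pi\fa\,b^*(\ph^3)\,a_0.
\]
We have shown that
\[
D_1^*D_1+D_2^*D_2\simeq d\Gamma(h)+\cV_N-16\pi\fa\Re\,b^*(\ph^3)a_0-4\pi\fa N\|\ph\|_4^4.
\]
On the other hand, $H_N=d\Gamma(h)+\cV_N+N\epsGP-8\pi\fa\,d\Gamma(\ph^2)$, and
\[
d\Gamma(\ph^2)\simeq N\|\ph\|_4^4+2\Re\,b^*(\ph^3)a_0.
\]
Subtracting, we obtain
\[
H_N-D_1^*D_1-D_2^*D_2\simeq N\epsGP-4\pi\fa N\|\ph\|_4^4=N\eGP.
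\]
This proves (i).\qed

\subsection{Size of the pair operator: proof of (ii)}

Since $\omega(z)\leq\fa/(N|z|)$, the function $\omega_n$ vanishes for $|z|\geq\fa/n$. Therefore
\begin{equation}\label{eq:omegan}
\|\omega_n\|_2^2\leq\frac{C}{nN^2},\qquad\|\omega_n\|_1\leq\frac{C}{n^2N}.
\end{equation}
By \eqref{eq:eta}, the same bounds hold for $\|\sigma\|_\HS^2$ and $\|\sigma\|_\op$, respectively. If $\cN\xi=m\xi$, then \eqref{eq:pair} and $\|a_0^2\xi\|\leq N\|\xi\|$ give
\[
\|S\xi\|^2\leq C(m+2)\Big(\frac1n+\frac m{n^4}\Big)\|\xi\|^2\leq\frac{C}{n^2}(m+1)(n+m)\|\xi\|^2.
\]
As $S$ maps different eigenspaces of $\cN$ to orthogonal subspaces, (ii) follows.\qed

\subsection{The two commutators: proof of (iii)}

Set $c_x=b^*(\sigma_x)a_0^2$. The operators $a_0$ and $b^*(u)$ commute with $S$, while $[a_x,S]=2c_x$. Hence
\begin{equation}\label{eq:comm}
[a_0,M]=0,\qquad[b^*(u),M]=-b^*(u),\qquad[a_x,M]=b_x+2c_x.
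\end{equation}

\medskip\noindent
\emph{The commutator with $D_1$.} Since $LQ=L$, we have $L_xb_x=L_xa_x$ and $L_xc_x=b^*(\eta_{\nabla\omega_n,x})a_0^2$. So \eqref{eq:comm} gives $[D_1,M]=D_1+R_1$ with
\[
R_1(x)=-2\,b^*(\eta_{\nabla v,x})\,a_0^2,\qquad v=\omega-\omega_n=\min(\omega,n/N).
\]
This operator is banded. We have $\nabla v={\bf1}_{\{\omega<n/N\}}\nabla\omega$ almost everywhere, so by \eqref{eq:parts}
\[
\|\nabla v\|_2^2=\int\nabla\omega\cdot\nabla v=\frac12\int gv\leq\frac{4\pi\fa\,n}{N^2}.
\]
Together with \eqref{eq:one}, \eqref{eq:eta} and \eqref{eq:etaop}, this yields $R_1^*R_1\leq C(n+\cN)=CA$.

\medskip\noindent
\emph{The commutator with $D_2$.} From \eqref{eq:comm} and $[a_x,c_y]=\sigma(x,y)a_0^2$ we get
\[
[a_xa_y,M]=a_xb_y+b_xa_y+2\sigma(x,y)a_0^2+2c_xa_y+2c_ya_x.
\]
Moreover,
\[
a_xb_y+b_xa_y=2a_xa_y-2\ph(x)\ph(y)a_0^2-\ph(x)a_0b_y-\ph(y)a_0b_x.
\]
Thus $[D_2,M]=2D_2+R_2$, with the banded operator
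\[
R_2(x,y)=\sqrt{V_N(x-y)/2}\,\Big(2(\sigma-\eta_\omega)(x,y)\,a_0^2+2c_xa_y+2c_ya_x-\ph(x)a_0b_y-\ph(y)a_0b_x\Big).
\]
To estimate it, let $\theta=\omega_n*\ph^2$. By \eqref{eq:omegan} we have $0\leq\theta\leq C/N$, and
\[
\sigma(x,y)=\big(\omega_n(x-y)-\theta(x)-\theta(y)+\langle\ph^2,\theta\rangle\big)\ph(x)\ph(y).
\]
Using \eqref{eq:omegan} again, and $0\leq\omega-\omega_n\leq\min(1,n/N)\leq\sqrt{n/N}$, we find
\[
\sup_x\|\sigma_x\|\leq C/N,\qquad|(\sigma-\eta_\omega)(x,y)|\leq C\sqrt{n/N}\,\ph(x)\ph(y).
\]
Since $\|V_N\|_1\leq C/N$ and $\|a_0\|\leq\sqrt N$, the three types of terms in $R_2$ satisfy
\begin{align*}
\int dxdy\,V_N(x-y)\,|(\sigma-\eta_\omega)(x,y)|^2\,\|a_0^2\psi\|^2&\leq Cn\|\psi\|^2,\\
\int dxdy\,V_N(x-y)\,\|c_xa_y\psi\|^2\leq\frac CN\int dy\,\|(\cN+1)^{1/2}a_y\psi\|^2&\leq C\|(\cN+1)^{1/2}\psi\|^2,\\
\int dxdy\,V_N(x-y)\,\ph(x)^2\,\|a_0b_y\psi\|^2&\leq C\|\cN^{1/2}\psi\|^2
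\end{align*}
for all $\psi\in\fH_N$. In the second line we used $\int dy\,a_y^*(\cN+1)a_y\leq N(\cN+1)$. Hence $R_2^*R_2\leq CA$. This proves (iii) and completes the proof of Proposition \ref{prop:key}.\qed

\appendix

\section{The Gross-Pitaevskii Minimizer and the Scattering Solution}\label{app}

The following facts are taken from \cite[Theorems 2.1, 2.5 and Lemma A.6]{LSY} and \cite[Appendix A]{BSS1}.

\begin{theorem}\label{thm:gp}
Under Assumption \ref{ass:V}, the functional \eqref{def:EGP} has a unique strictly positive normalized minimizer $\ph$. It belongs to $H^2(\bR^3)\cap C^2(\bR^3)$, both $\ph$ and $\nabla\ph$ are bounded, and
\[
\big(-\Delta+\Vext+8\pi\fa\ph^2\big)\ph=\big(\eGP+4\pi\fa\|\ph\|_4^4\big)\ph.
\]
\end{theorem}

For $u\in C_c^\infty(\bR^3)$, integration by parts and $h\ph=0$ give $\langle u,hu\rangle=\|\ph\nabla(u/\ph)\|^2$. By density, this extends to the form domain of $h$, so $h=L^*L$. The interaction is infinitesimally form bounded with respect to the Laplacian. Thus $\cQ_N$ consists of the symmetric $H^1$ functions with finite trap energy.

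The scattering solution $f$ is radial and satisfies $0\leq f\leq1$; see \cite[Appendix A]{LSY}. Hence $0\leq\omega\leq1$, and $g=V_N(1-\omega)\in L^3(\bR^3)$ is radial with
\begin{equation}\label{eq:g}
g\geq0,\qquad\int g=\frac{8\pi\fa}N,\qquad\operatorname{supp}g\subset\{|z|\leq C/N\}.
\end{equation}
The scattering equation says that $\omega=(8\pi|\cdot|)^{-1}*g$. Newton's theorem therefore gives
\begin{equation}\label{eq:newton}
\omega(z)\leq\frac{\fa}{N|z|},\qquad|\nabla\omega(z)|\leq\frac{\fa}{N|z|^2}.
\end{equation}
From \eqref{eq:g} and \eqref{eq:newton} we obtain
\begin{equation}\label{eq:second}
\int dz\,\big(|\nabla\omega(z)|^2+g(z)\big)\min(|z|^2,1)\leq\frac C{N^2}.
\end{equation}
Finally, $g\in L^{6/5}(\bR^3)$ implies $\omega\in\dot H^1(\bR^3)$ and
\begin{equation}\label{eq:parts}
\int\nabla\omega\cdot\nabla v=\frac12\int gv\qquad\text{for all }v\in\dot H^1(\bR^3).
\end{equation}

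\end{document}
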